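\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\Pc}{\mathcal{P}}

\begin{document}

\title{\bf A Short Proof of Honesty for Confidence Sets in Nonparametric IV Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives an elementary proof of the main theorem of \cite{babii}, which states that two uniform confidence sets around the Tikhonov-regularized nonparametric IV estimator are honest. The original proof treats one set with a data-driven concentration inequality and the other with Gaussian and bootstrap couplings. We treat both at once, using one deterministic inequality and three second moments. The conclusion is also stronger. If $\delta_n$ denotes the coverage error in the original theorem, then both sets have coverage at least $1-O(\delta_n)$, whatever their nominal level.
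\end{abstract}

\noindent\textbf{JEL classification:} C14, C36

\section{Introduction}
This paper revisits uniform inference on the structural function $\varphi$ in the nonparametric instrumental variable (NPIV) model
\begin{equation}\label{eq:model}
Y=\varphi(Z)+U,\qquad \E[U|W]=0,
\end{equation}
with regressors $Z\in[0,1]^p$ and instruments $W\in[0,1]^q$. \cite{babii} builds two confidence bands around the Tikhonov-regularized estimator of $\varphi$. His main result, Theorem 3.1, says that they are honest in the sense of \cite{li}. Uniformly over a class of models, the first has coverage at least $1-\gamma-O(\delta_n)$ for an explicit sequence $\delta_n$, and the second has limiting coverage at least $1-\gamma$.

The half-width of each band is a nonnegative random term plus a small deterministic margin $\rho_n$. In the original proof the random term accounts for the sampling noise and the margin absorbs remainders. Most of the work goes into the random term. We show that \textit{the margin alone covers the whole estimation error}, so the random term does not need to be analyzed.

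The reason is easiest to see for an equation $r=T\varphi$ with a known integral operator $T$. With regularization parameter $\alpha$, an error $e$ in $r$ moves the Tikhonov solution by $u=T^*v$, where $v=(\alpha I+TT^*)^{-1}e$. The bands are calibrated to the estimate
\[
\|u\|_\infty\lesssim\|v\|\le\|e\|/\alpha .
\]
The $L_2$ norm of $u$ obeys the much smaller bound $\|e\|/\sqrt\alpha$. If the kernel of $T$ is $s$-H\"older, then $\|v\|$ also controls the H\"older norm of $u$. A smooth function with a small $L_2$ norm cannot have a tall peak, and quantitatively
\[
\|u\|_\infty\lesssim\left(\sqrt{\alpha/\epsilon^p}+\epsilon^s\right)\|e\|/\alpha,\qquad 0<\epsilon\le1 .
\]
When $\epsilon$ is the bandwidth of the estimator, the factor in parentheses is at most $\delta_n/\log n$. This gain is what Markov's inequality needs to give a coverage error of order $\delta_n$. The proof consists of checking that the gain survives the estimation of $T$.

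\paragraph{Contribution and related literature.}
The only earlier proof of the theorem that we know is the original one. For the bootstrap set it uses two coupling theorems and an anti-concentration inequality from \cite{cck14,cck16}, together with entropy bounds. For the other set it uses a Rademacher concentration inequality from \cite{kol}. Both parts also rest on sharp uniform moment bounds for density estimators from \cite{gn}, and on the uniform risk bound of \cite{bf}, whose noise term is of order $\|e\|/\alpha$. We use none of these results. Beyond elementary inequalities, our proof needs the spectral theorem, Taylor's formula, and Hoeffding's bound for sums of random signs. It also gives a rate for the bootstrap set, drops several assumptions, and shows that both sets are asymptotically conservative.

The ingredients are classical. Uniform convergence of regularized solutions written in the form $T^*g$ was studied by \cite{groetsch}. Our bound on the regularization bias is that of \citet[Proposition 3.1]{babii}, and we reprove it in the same way. The cancellation in Eq.~\ref{eq:energy} is the usual energy estimate for a penalized saddle-point system. Lemma~\ref{lem:interp} is a form of the Gagliardo--Nirenberg inequality, see \cite{nirenberg}. Related embeddings give uniform rates for other penalized estimators in \cite{gs} and \cite{fs}. Lemma~\ref{lem:max} combines the integration by parts of \cite{nadaraya} with the symmetrization and counting argument of \cite{vc}. Our contribution is the error bound in Theorem~\ref{thm:det} and the observation that it makes any distributional approximation unnecessary.

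Uniform bands for other NPIV estimators are developed by \cite{hl} and \cite{cc} for sieves, and by \cite{lsv} for reproducing kernel methods. Those papers do not address the sets considered here.

Section~\ref{sec:honest} recalls the notion of honesty. Section~\ref{sec:npiv} states the theorem, Section~\ref{sec:flir} applies the same argument to functional regressions, and Section~\ref{sec:conclusion} concludes. All proofs are in the Appendix.

\paragraph{Notation.}
Functions are defined on unit cubes. We write $\|\cdot\|$ for the $L_2$ norm and the corresponding operator norm, $\|\cdot\|_\infty$ for the supremum norm, and $\|A\|_{2,\infty}=\sup_{\|v\|\le1}\|Av\|_\infty$. If $(A\phi)(w)=\int a(z,w)\phi(z)\dx z$ with $a$ continuous, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
\|A\|^2\le\iint a(z,w)^2\,\dx z\,\dx w,\qquad \|A^*\|_{2,\infty}^2\le\int\sup_z a(z,w)^2\,\dx w .
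\end{equation}
Let $\lfloor s\rfloor$ be the largest integer strictly below $s$. The H\"older ball $C^s_M$ consists of functions whose derivatives of orders $0,\dots,\lfloor s\rfloor$ are bounded by $M$, those of order $\lfloor s\rfloor$ being $(s-\lfloor s\rfloor)$-H\"older with constant $M$. We write $x\lesssim y$ if $x\le Cy$ for a constant $C$ that depends only on the parameters $p,q,s,t,\beta,M,F$ in the assumptions below.

\section{Honest uniform confidence sets}\label{sec:honest}
A band with center $\hat\varphi$ and half-width $Q$ is the set $C=\{\phi:\|\phi-\hat\varphi\|_\infty\le Q\}$. It is \textit{honest} over a class of distributions $\Pc$, at level $1-\gamma$ and with coverage error $\delta_n\to0$, if
\[
\inf_{P\in\Pc}\Pr(\varphi\in C)\ge1-\gamma-O(\delta_n).
\]
If $Q\ge\rho_n$ for a deterministic $\rho_n>0$, then Markov's inequality gives
\begin{equation}\label{eq:markov}
\Pr(\varphi\notin C)\le\Pr\left(\|\hat\varphi-\varphi\|_\infty>\rho_n\right)\le\rho_n^{-1}\,\E\|\hat\varphi-\varphi\|_\infty ,
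\end{equation}
however $Q$ depends on the data. It therefore suffices to bound the uniform risk by a constant times $\delta_n\rho_n$.

\section{Nonparametric IV}\label{sec:npiv}
\subsection{The model}
Let $f$ be the density of $(Z,W)$ and $f_W$ the density of $W$. Eq.~\ref{eq:model} implies $r=T\varphi$, where
\[
r(w)=\E[Y|W=w]f_W(w),\qquad (T\phi)(w)=\int f(z,w)\phi(z)\dx z .
\]
We write $h=h_n$ for the bandwidth and $\alpha=\alpha_n$ for the regularization parameter. Throughout, $n\ge3$, $0<h\le1/3$, and $0<\alpha\le1$.

For $x,z\in[0,1]$, let $k_h(x,z)$ be the kernel $h^{-1}k((x-z)/h)$, possibly corrected near the boundary. For vectors put $K_h(x,z)=\prod_jk_h(x_j,z_j)$, and define
\[
\hat r(w)=\frac1n\sum_{i=1}^nY_iK_h(W_i,w),\qquad \hat f(z,w)=\frac1n\sum_{i=1}^nK_h(Z_i,z)K_h(W_i,w).
\]
With $\hat T$ the integral operator with kernel $\hat f$, the estimator is
\begin{equation}\label{eq:est}
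\hat\varphi=(\alpha I+\hat T^*\hat T)^{-1}\hat T^*\hat r=\hat T^*\hat g,\qquad \hat g=(\alpha I+\hat T\hat T^*)^{-1}\hat r .
\end{equation}

\subsection{Ill-posedness and regularization bias}
\begin{assumption}\label{as:source}
For some $\beta,t>0$, we have $\varphi\in C_M^t$ and $\varphi=(T^*T)^\beta T^*\psi$, with $\|\psi\|\le M$ and $\|T^*\|_{2,\infty}\le M$.
\end{assumption}
Put $b=\min\{\beta,1\}$. The population counterparts of $\hat g$ and $\hat\varphi$ are
\[
g_\alpha=(\alpha I+TT^*)^{-1}r,\qquad \varphi_\alpha=T^*g_\alpha .
\]
\begin{proposition}\label{prop:bias}
Under Assumption~\ref{as:source},
\[
\|g_\alpha\|\lesssim1,\qquad \|\varphi-\varphi_\alpha\|\lesssim\sqrt\alpha,\qquad \|\varphi-\varphi_\alpha\|_\infty\lesssim\alpha^b .
\]
\end{proposition}

\subsection{Honest confidence sets}
\begin{assumption}\label{as:data}
(i) The observations $(Y_i,Z_i,W_i)_{i=1}^n$ are i.i.d. and follow Eq.~\ref{eq:model}.
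(ii) $f\in C^s_M$ for some $s>0$.
(iii) The kernel $k_h$ is continuous. For all $x,z\in[0,1]$, the quantities $|k_h(x,z)|$, $\|k_h(x,\cdot)\|^2$, and the total variation of $k_h(\cdot,z)$ are at most $M/h$. The smoothing biases satisfy
\begin{equation}\label{eq:order}
\|\E\hat f-f\|_\infty\le Mh^s,\qquad \sup_x\left|\varphi(x)-\int K_h(x,z)\varphi(z)\dx z\right|\le Mh^t .
\end{equation}
(iv) $\E U^2\le F^2$.
\end{assumption}

These conditions are taken from Assumptions 3.1 and 3.2 of \cite{babii}, with one letter $M$ for all the uniform bounds. We do not need his lower bounds on $f$, $\|T\|$, and $\E[U^2|W]$, his fourth moment condition, or the injectivity of $T$. His condition $|U|\le F$ is weakened to (iv).

The three bounds on $k_h$ in (iii) hold for his kernels $k$, which are continuous, square-integrable, and of bounded variation. Eq.~\ref{eq:order} spells out his requirement that the kernel have high enough order, with end-point effects corrected. His proof uses that requirement through exactly these two inequalities: the first in his Proposition A.3.1 and the second at the start of the proof of his Theorem 3.1.\footnote{Some boundary convention is unavoidable. For an uncorrected kernel $k$ supported in $[-1,0]$ we have $\hat f(0,\cdot)=0$, hence $\hat\varphi(0)=0$ in every sample, and no shrinking band covers a function with $\varphi(0)\ne0$. Eq.~\ref{eq:order} asks for a correction in both arguments of $k_h$. To obtain one, let $A$ be a local polynomial smoother on $L_2[0,1]$ of degree $\lfloor\max\{s,t\}\rfloor$, with a Lipschitz weight and window $h$. The kernel of $A+A^*-A^*A$ is symmetric, reproduces the same polynomials, and has convolution form away from the end-points. Taylor's formula then gives both inequalities.}

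We now recall the two sets. Put $\hat X_{ni}=h^{q/2}(Y_i-\hat\varphi(Z_i))K_h(W_i,\cdot)$. Let $\eta_i$ be random signs and $\varepsilon_i$ standard normal variables, independent of each other and of the data. Let $c^*_{1-\gamma}$ be the conditional $1-\gamma$ quantile of $\|n^{-1/2}\sum_i\varepsilon_i\hat X_{ni}\|_\infty$ given the data, and set\footnote{\cite{babii} defines $\hat\nu_n^\eta$ with $T$ in his main text and with $\hat T$ in his appendix. Our proof covers both.}
\[
\hat\nu_n^\eta=\frac1{nh^{q/2}}\sum_{i=1}^n\eta_i(\alpha I+\hat T^*\hat T)^{-1}\hat T^*\hat X_{ni},\qquad \rho_n=\frac1{\alpha\sqrt{nh^q}\,\log n}.
\]
The concentration-based set $C_{n,1-\gamma}$ and the bootstrap set $C^*_{n,1-\gamma}$ are the bands around $\hat\varphi$ with respective half-widths
\begin{align*}
\hat q_n&=2\|\hat\nu_n^\eta\|_\infty+\frac{3\|\hat T^*\|_{2,\infty}F\|k\|_{L_2(\mathbb R)}^q\sqrt{2\log(1/\gamma)}}{\alpha\sqrt{nh^q}}+\rho_n,\\
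q_n^*&=\frac{c^*_{1-\gamma}\|\hat T^*\|_{2,\infty}}{\alpha\sqrt{nh^q}}+\rho_n .
\end{align*}
The coverage error in the original theorem is
\begin{align*}
\delta_n={}&\left(\frac{h^{(t-q)/2}}{\alpha}+\frac1{\sqrt\alpha}\left(\sqrt{\frac{\log h^{-1}}{nh^{p+q}}}+h^s\right)+\alpha^b\right)\alpha\sqrt{nh^q}\,\log n\\
&+\frac{\log n}{\alpha}\left(\frac1{\sqrt{nh^q}}+h^s\right),
\end{align*}
and the conditions on the tuning parameters in his Assumption 3.2 (vi) include
\begin{equation}\label{eq:tuning}
\begin{gathered}
nh^t\log^2n\to0,\qquad \alpha^{2+2b}nh^q\log^2n\to0,\qquad \alpha nh^{2s+q}\log^2n\to0,\\
\frac{\alpha\log^3n}{h^p}\to0,\qquad \frac{h^{s-q/2}\log n}{\alpha}\to0,\qquad \frac{\log n}{\alpha^2nh^{2q}}\to0 .
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:main}
Let $\Pc$ be a class of distributions satisfying Assumptions~\ref{as:source} and \ref{as:data}. There is a constant $C$, depending only on $p,q,s,t,\beta,M,F$, such that
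\begin{equation}\label{eq:main}
\inf_{P\in\Pc}\Pr\left(\|\hat\varphi-\varphi\|_\infty\le\rho_n\right)\ge1-C\delta_n .
\end{equation}
Consequently, for every $\gamma\in(0,1)$,
\[
\inf_{P\in\Pc}\Pr(\varphi\in C_{n,1-\gamma})\ge1-C\delta_n\qquad\text{and}\qquad\inf_{P\in\Pc}\Pr(\varphi\in C^*_{n,1-\gamma})\ge1-C\delta_n .
\]
Under Eq.~\ref{eq:tuning}, $\delta_n\to0$ and both infima tend to one.
\end{theorem}

This contains both assertions of \citet[Theorem 3.1]{babii}: the bound $1-\gamma-O(\delta_n)$ for the first set, with the same $\delta_n$, and limiting coverage at least $1-\gamma$ for the second. The proof inserts three second moments into the deterministic Theorem~\ref{thm:det}.

\section{Functional regressions}\label{sec:flir}
Theorem~\ref{thm:det} does not depend on how $r$ and $T$ are estimated. As a second application, let $Z$ and $W$ be random functions on $[0,1]^p$ and $[0,1]^q$, and suppose that
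\[
Y=\langle Z,\varphi\rangle+U,\qquad \E[UW]=0 .
\]
Then $r=T\varphi$, where $r=\E[YW]$ and $T$ has kernel $f(z,w)=\E[Z(z)W(w)]$. Estimate $r$ and $f$ by their averages over an i.i.d. sample, and define $\hat\varphi$ by Eq.~\ref{eq:est}.

\begin{theorem}\label{thm:flir}
Suppose that Assumption~\ref{as:source} holds, that $\E\|UW\|^2\le F^2$, and that $(z,w)\mapsto Z(z)W(w)$ belongs to $C^s_M$ almost surely for some $s>(p+q)/2$. Then
\[
\Pr\left(\|\hat\varphi-\varphi\|_\infty>\frac1{\alpha\sqrt n\log n}\right)\lesssim\left(\alpha^{\frac{s}{2s+p}}+\frac1{\sqrt n}+\alpha^{1+b}\sqrt n\right)\log n .
\]
\end{theorem}

Both sets in \citet[Theorem 4.1]{babii} have half-width at least $1/(\alpha\sqrt n\log n)$. His condition $\alpha^{2+2b}n\log^2n\to0$ forces $\alpha\le n^{-1/4}$ eventually and makes the right-hand side tend to zero. Hence the coverage of these sets also tends to one uniformly.

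\section{Conclusions}\label{sec:conclusion}
When the operator has a H\"older kernel, honesty of the two Tikhonov bands follows from a risk bound and Markov's inequality. The constant in that bound depends on the scale of the data, while $\rho_n$ does not. The result is therefore no reason to discard the data-driven critical values in a finite sample. It does show that asymptotically exact bands would have to be narrower in order of magnitude. Our argument uses the smoothness of the operator, which the NPIV theorem assumes. We make no claim about the abstract results in the appendix of \cite{babii}, which do not assume it.

\newpage
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{A.\arabic{section}}
\renewcommand{\theequation}{A.\arabic{equation}}

\begin{center}
{\LARGE\textbf{APPENDIX}}
\end{center}

\section{The supremum of a kernel average}
We need one maximal inequality. A crude one suffices, with $h^{-2p}$ where the usual rate has $h^{-p}$.

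\begin{lemma}\label{lem:max}
Let $(\xi_i,Z_i)_{i=1}^n$ be i.i.d. in $\mathbb R\times[0,1]^p$ with $\E\xi_1^2<\infty$, and put $G(z)=n^{-1}\sum_i\xi_iK_h(Z_i,z)$. Under Assumption~\ref{as:data} (iii),
\[
\E\|G-\E G\|_\infty^2\lesssim\frac{\log n}{nh^{2p}}\,\E\xi_1^2 .
\]
\end{lemma}
\begin{proof}
By Jensen's inequality, replacing $\E G$ with an independent copy of $G$ can only increase the left-hand side. The summands of the difference are independent and symmetric, so we may multiply them by independent random signs $\eta_i$. The triangle inequality then gives
\[
\E\|G-\E G\|_\infty^2\le\frac4{n^2}\,\E\sup_z\Big|\sum_i\eta_i\xi_iK_h(Z_i,z)\Big|^2 .
\]
Each factor $k_h(\cdot,z_j)$ is the distribution function of a signed measure on $[0,1]$ of total variation at most $2M/h$. Let $\mu_z$ be the product of these measures. Then
\[
\sum_i\eta_i\xi_iK_h(Z_i,z)=\int S(y)\,\mu_z(\dx y),\qquad S(y)=\sum_i\eta_i\xi_i\one\{Z_i\ge y\},
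\]
where vectors are compared coordinatewise. The supremum over $z$ is thus at most $(2M/h)^p\max_y|S(y)|$.

Condition on the data. As $y$ varies there are at most $N=(n+1)^p$ different sets $\{i:Z_i\ge y\}$. The inequality of \cite{hoeffding} states that $(\sum_i\eta_ia_i)^2>x\sum_ia_i^2$ has probability at most $2\exp(-x/2)$, for any real numbers $a_i$ and any $x>0$. By the union bound,
\[
\E_\eta\max_yS(y)^2\le\sum_i\xi_i^2\int_0^\infty\min\{1,2N\exp(-x/2)\}\,\dx x=2\big(1+\log(2N)\big)\sum_i\xi_i^2 .
\]
Taking expectations over the data finishes the proof.
\end{proof}

\section{General ill-posed inverse problems}
This section is deterministic. Let $T$ be an integral operator with kernel $f\in C_M^s$, and let $r=T\varphi$. Let $\hat T$ be any integral operator with a continuous kernel, let $\hat r\in L_2$, and define $\hat\varphi$ by Eq.~\ref{eq:est}. Put
\[
e=\hat r-\hat T\varphi,\qquad \Delta=\hat T-T,\qquad B=\|e\|+\sqrt\alpha\,\|\Delta\|,\qquad D=\|\Delta^*\|_{2,\infty}.
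\]

\begin{theorem}\label{thm:det}
Under Assumption~\ref{as:source}, for every $\epsilon\in(0,1]$,
\[
\|\hat\varphi-\varphi\|_\infty\lesssim\left(\sqrt{\alpha/\epsilon^p}+\epsilon^s+D\right)\frac B\alpha+D+\alpha^b .
\]
\end{theorem}
\begin{proof}
Set $u=\hat\varphi-\varphi_\alpha$ and $v=\hat g-g_\alpha$. By definition,
\[
\hat\varphi=\hat T^*\hat g,\quad \alpha\hat g+\hat T\hat\varphi=\hat r\qquad\text{and}\qquad\varphi_\alpha=T^*g_\alpha,\quad \alpha g_\alpha+T\varphi_\alpha=T\varphi .
\]
Subtracting the second pair of equations from the first gives
\[
u-\hat T^*v=\Delta^*g_\alpha,\qquad \alpha v+\hat Tu=e+\Delta(\varphi-\varphi_\alpha).
\]
Take squared norms, divide the second by $\alpha$, and add. The cross terms $-2\langle u,\hat T^*v\rangle$ and $2\langle\hat Tu,v\rangle$ cancel. Dropping $\|\hat T^*v\|^2+\alpha^{-1}\|\hat Tu\|^2$ and using Proposition~\ref{prop:bias}, we obtain
\begin{equation}\label{eq:energy}
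\|u\|^2+\alpha\|v\|^2\le\|\Delta^*g_\alpha\|^2+\frac1\alpha\|e+\Delta(\varphi-\varphi_\alpha)\|^2\lesssim\frac{B^2}\alpha .
\end{equation}
Thus $\|u\|\lesssim B/\sqrt\alpha$ and $\|v\|\lesssim B/\alpha$.

Now write $u=T^*v+\Delta^*(v+g_\alpha)$. Differentiation under the integral sign and $\int|v|\le\|v\|$ show that $T^*v\in C^s_{M\|v\|}$. The second summand has supremum norm at most $D(\|v\|+\|g_\alpha\|)$. By Lemma~\ref{lem:interp},
\[
\|u\|_\infty\lesssim\epsilon^{-p/2}\|u\|+(\epsilon^s+D)\|v\|+D .
\]
Insert the bounds on $\|u\|$ and $\|v\|$, and add $\|\varphi_\alpha-\varphi\|_\infty\lesssim\alpha^b$.
\end{proof}

\section{NPIV and functional regressions}
\subsection{NPIV model}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\sigma=(nh^q)^{-1/2}$ and $\theta=\delta_n/\log n$. Then $\delta_n\rho_n=\theta\sigma/\alpha$, and expanding $\delta_n$ gives
\begin{equation}\label{eq:theta}
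\theta=\sqrt{nh^t}+\sqrt{\frac{\alpha\log h^{-1}}{h^p}}+\frac{\sqrt\alpha\,h^s}\sigma+\frac{\alpha^{1+b}}\sigma+\frac\sigma\alpha+\frac{h^s}\alpha .
\end{equation}
If $\delta_n>1$, Eq.~\ref{eq:main} holds with any $C\ge1$. So assume that $\delta_n\le1$. Each of the six terms in Eq.~\ref{eq:theta} is then at most $\theta\le1/\log n\le1$. The same is true of $\sqrt{\alpha/h^p}$ and $h^s$.

\emph{Three second moments.} By Eq.~\ref{eq:order},
\[
e=\frac1n\sum_iU_iK_h(W_i,\cdot)+\frac1n\sum_iR_iK_h(W_i,\cdot),\qquad |R_i|\le Mh^t,
\]
where $R_i=\varphi(Z_i)-\int K_h(Z_i,z)\varphi(z)\dx z$. The terms of the first sum are independent and centered, and $\|K_h(W_i,\cdot)\|^2\lesssim h^{-q}$. Hence
\[
\E\|e\|^2\lesssim\sigma^2+h^{2t-q}=\sigma^2(1+nh^{2t}).
\]
Similarly, $\hat f$ is an average of i.i.d. functions whose squared $L_2$ norms are at most $(M/h)^{p+q}$. By Eqs.~\ref{eq:cs} and \ref{eq:order},
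\[
\E\|\Delta\|^2\le\E\|\hat f-f\|^2\lesssim\sigma^2h^{-p}+h^{2s}.
\]
Finally, apply Lemma~\ref{lem:max} for each fixed $w$ with $\xi_i=K_h(W_i,w)$, and integrate over $w$. By Eqs.~\ref{eq:cs} and \ref{eq:order},
\[
\E D^2\le\int\E\sup_z|\hat f(z,w)-f(z,w)|^2\,\dx w\lesssim\sigma^2h^{-2p}\log n+h^{2s}.
\]

\emph{Coverage.} Comparing these moments with Eq.~\ref{eq:theta} yields
\begin{align*}
\E B^2&\lesssim\sigma^2\left(1+nh^{2t}+\frac\alpha{h^p}+\frac{\alpha h^{2s}}{\sigma^2}\right)\lesssim\sigma^2,\\
\E D^2&\lesssim\frac{\sigma^2}{\alpha^2}\left(\frac{\alpha^2\log n}{h^{2p}}+\frac{\alpha^2h^{2s}}{\sigma^2}\right)\le\frac{\sigma^2}{\alpha^2}\left(\theta^4\log n+\theta^2\right)\lesssim\left(\frac{\theta\sigma}\alpha\right)^2 .
\end{align*}
Also $\alpha^b\le\theta\sigma/\alpha$ and $\sigma/\alpha\le1$. Theorem~\ref{thm:det} with $\epsilon=h$, and the Cauchy--Schwarz inequality for $\E[DB]$, now give
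\[
\E\|\hat\varphi-\varphi\|_\infty\lesssim\left(\theta+\frac{\theta\sigma}\alpha\right)\frac\sigma\alpha+\frac{\theta\sigma}\alpha\lesssim\frac{\theta\sigma}\alpha=\delta_n\rho_n
\]
uniformly over $\Pc$. Since $\hat q_n\ge\rho_n$ and $q_n^*\ge\rho_n$, Eq.~\ref{eq:markov} gives all three probability bounds in the theorem.

\emph{The limit.} Assume Eq.~\ref{eq:tuning}. We check that each term of Eq.~\ref{eq:theta} is $o(1/\log n)$. The first line of Eq.~\ref{eq:tuning} says this for the first, fourth, and third terms. The fifth condition implies it for the sixth term. The first and last conditions give $n^{-1/(2q)}\le h\le n^{-1/t}$ for large $n$. Hence $\log h^{-1}\le\log n$, and the fourth condition handles the second term. Moreover $h^q\log n\to0$, so for the fifth term
\[
\left(\frac{\sigma\log n}{\alpha}\right)^2=h^q\log n\cdot\frac{\log n}{\alpha^2nh^{2q}}\to0 .
\]
Therefore $\delta_n\to0$.
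\end{proof}

\subsection{Functional regressions}
\begin{proof}[Proof of Theorem~\ref{thm:flir}]
Here $f\in C^s_M$ and $e=n^{-1}\sum_iU_iW_i$, so $\E\|e\|^2\le F^2/n$. Fix $s'$ with $(p+q)/2<s'<s$. The ball $C^s_M$ is bounded in the Sobolev space $H^{s'}$ on the $(p+q)$-dimensional cube. This is a Hilbert space, and by the Sobolev embedding its norm dominates $\|\cdot\|_\infty$. Since $\hat f-f$ is an average of centered i.i.d. terms,
\[
\E\|\Delta\|^2+\E D^2\le2\,\E\|\hat f-f\|_\infty^2\lesssim\E\|\hat f-f\|_{H^{s'}}^2\lesssim1/n .
\]
Theorem~\ref{thm:det} with $\epsilon=\alpha^{1/(2s+p)}$ gives
\[
\E\|\hat\varphi-\varphi\|_\infty\lesssim\frac{\alpha^{s/(2s+p)}+n^{-1/2}}{\alpha\sqrt n}+\frac1{\sqrt n}+\alpha^b .
\]
Markov's inequality and $\alpha\le\alpha^{s/(2s+p)}$ finish the proof.
\end{proof}

\section{Technical lemmas}
\begin{proof}[Proof of Proposition~\ref{prop:bias}]
The operator $L=TT^*$ has spectrum in $[0,M^2]$. Since $(T^*T)^\beta T^*=T^*L^\beta$,
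\[
g_\alpha=(\alpha I+L)^{-1}L^{\beta+1}\psi,\qquad \varphi-\varphi_\alpha=T^*\alpha(\alpha I+L)^{-1}L^\beta\psi .
\]
For $\lambda\ge0$, the inequality $\alpha+\lambda\ge\alpha^{1-a}\lambda^a$ with $a=1,\frac12,b$ gives, respectively,
\[
\frac{\lambda^{\beta+1}}{\alpha+\lambda}\le\lambda^\beta,\qquad \frac{\alpha\lambda^{\beta+1/2}}{\alpha+\lambda}\le\sqrt\alpha\,\lambda^\beta,\qquad \frac{\alpha\lambda^\beta}{\alpha+\lambda}\le\alpha^b\lambda^{\beta-b}.
\]
The three claims follow from the spectral theorem, because $\|T^*x\|=\|L^{1/2}x\|$ and $\|T^*x\|_\infty\le M\|x\|$.
\end{proof}

\begin{lemma}\label{lem:interp}
Let $u=u_1+u_2$ on $[0,1]^p$, where $u_1\in C^s_H$ and $u_2$ is continuous. For every $\epsilon\in(0,1]$,
\[
\|u\|_\infty\lesssim\epsilon^{-p/2}\|u\|+\epsilon^sH+\|u_2\|_\infty ,
\]
with a constant that depends only on $p$ and $s$.
\end{lemma}
\begin{proof}
Let $J\subset[0,1]^p$ be a closed cube of side $\epsilon$, and let $\pi$ be the Taylor polynomial of $u_1$ of degree $\lfloor s\rfloor$ at its center. By Taylor's formula,
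\[
m:=\sup_J|u-\pi|\lesssim\epsilon^sH+\|u_2\|_\infty .
\]
All norms on the polynomials of degree at most $\lfloor s\rfloor$ on the unit cube are equivalent. Rescaling to $J$ gives
\[
\sup_J|\pi|\lesssim\epsilon^{-p/2}\|\pi\|_{L_2(J)}\le\epsilon^{-p/2}\|u\|+m .
\]
Hence $\sup_J|u|\lesssim\epsilon^{-p/2}\|u\|+m$. Such cubes cover $[0,1]^p$.
\end{proof}

\end{document}
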